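\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title[Recovering the Hamiltonian from one return]
{Recovering the Hamiltonian from one return of a periodic trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\'eriveaux and Paul recovered the Taylor expansion of a semiclassical
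Hamiltonian along a non-resonant elliptic periodic trajectory from the
Gutzwiller formula with observables, taken at all the iterates. We prove that
the primitive trajectory alone suffices as soon as $1$ is not an eigenvalue of
its Poincar\'e map. One observable per Fourier mode recovers any given jet.
Every infinite subsequence of an explicit sequence of observables recovers the
whole expansion, and no finite family does. If all observables are allowed,
uniqueness holds for every trajectory, degenerate or not, that contributes to
the trace. For Schr\"odinger operators at the bottom of a well, one observable
replaces the $2^n-1$ used before.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The semiclassical trace formula attaches a sequence of invariants to a periodic
trajectory, and one may ask how much of the operator they retain. Throughout,
$X$ is a compact manifold of dimension $n+1\ge2$, and symbols have expansions in
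nonnegative integer powers of $\hbar$. A \emph{Hamiltonian} is an elliptic
self-adjoint semiclassical pseudodifferential operator $H$ on $X$ with proper
principal symbol $H_p$. We fix a trajectory $\gamma:\R/\Z\to T^*X$ of $H_p$, of
energy $E$ and action $S$, whose primitive period is normalized to $1$. Its
linearized Poincar\'e map is denoted by $P$.

\begin{definition}
Let $r\in\Z\setminus\{0\}$. The trajectory is \emph{non-degenerate at the $r$-th
return} if $\det(1-P^r)\neq0$. It is \emph{non-resonant} if the eigenvalues
$\rho_1^{\pm1},\dots,\rho_n^{\pm1}$ of $P$ satisfy $\rho^k\ne1$ for all
$k\in\Z^n\setminus\{0\}$. It is \emph{elliptic} if $|\rho_j|=1$ for all $j$.
\end{definition}

Put $U(s)=e^{-is(H-E)/\hbar}$. For a pseudodifferential operator $O$
microlocalized near $\gamma$ (an \emph{observable}) and $\vp\in C_c^\infty(\R)$
supported near $r$, put
\begin{equation}
T_H(O,\vp)=\Tr\Big(O\,\hat\vp\Big(\frac{H-E}\hbar\Big)\Big)
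=\int\vp(s)\Tr(OU(s))\,ds .
\end{equation}
If $\gamma$ is non-degenerate at the $r$-th return, the Gutzwiller formula
\cite{PU,CRR,SZ} reads
\begin{equation}
T_H(O,\vp)\sim e^{irS/\hbar}\sum_{k\ge0}a^r_k(O,\vp)\hbar^k .
\end{equation}
We write $a_k^r(O)$ for the distribution $\vp\mapsto a^r_k(O,\vp)$. It is
supported at $r$ and depends only on the Taylor expansion of $O$ along $\gamma$.

For $O=1$ and $\gamma$ non-resonant, the coefficients of all the iterates
determine the quantum Birkhoff normal form, hence $H$ up to conjugation. This is
due to Guillemin \cite{Gu} and Zelditch \cite{Ze}, and in the semiclassical
setting to Iantchenko, Sj\"ostrand and Zworski \cite{ISZ}, who include
non-elliptic trajectories, and to Guillemin and Paul \cite{GP}. H\'eriveaux and
Paul \cite[Theorem 1.4]{HP} used observables to recover $H$ itself. They assume
that $\gamma$ is elliptic and non-resonant, and they use all the iterates. For
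the jet of order $N$ they use on the order of $N^n$ observables for each Fourier
mode along $\gamma$. We know of no later improvement of their theorem.

We improve it in three directions.
\begin{itemize}
\item[a.] Ellipticity, non-resonance and the iterates can be dropped
simultaneously (Theorems \ref{quad} and \ref{main}). Even non-degeneracy can be
replaced by a necessary and sufficient condition (Theorem \ref{deg}).
\item[b.] One observable per Fourier mode gives any prescribed jet. An
arbitrarily sparse infinite sequence gives the whole expansion (Theorem
\ref{main}), and a finite family never does (Theorem \ref{finite}).
\item[c.] The observables of \cite{HP} work for every non-resonant trajectory,
with finitely many iterates for each jet (Theorem \ref{nonres}).
\end{itemize}

Fix any symplectic coordinates $(t,\tau,z)\in T^*(\R/\Z)\times\R^{2n}$,
$z=(x,\xi)$, with $\gamma(t)=(t,0,0)$, and a microlocally unitary quantization
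of them. We identify an operator with the Taylor series in $(z,\tau,\hbar)$ of
its total Weyl symbol in these coordinates. By Borel's lemma, every such series
comes from an observable. Juxtaposition is the operator (Moyal) product, whereas
$a\cdot b$ and monomials such as $z^\alpha$ are pointwise products. We put
$e_p=e^{2\pi ipt}$.

\begin{definition}
Give $z$ the \emph{weight} $1$, and $\tau,\hbar$ the weight $2$. Then
\begin{equation}
H-E=K+(\text{terms of weight}\ge3),\qquad K=\tau+Q(t,z)+\hbar h(t),
\end{equation}
where $Q$ is a quadratic form in $z$. We call $K$ the \emph{quadratic part} of
$H$.
\end{definition}

The Fermi coordinates of \cite{HP} are those in which
$Q=\sum\theta_j(x_j^2+\xi_j^2)/2$. They need not exist in our setting, and $K$
takes their place. We say that some data \emph{determine} a part of $H$ if any
two Hamiltonians with the same $\gamma$, $E$ and data, both satisfying the
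hypotheses, have that part in common.

\begin{theorem}\label{quad}
Let $\gamma$ be non-degenerate at the $r$-th return, and let $\vp(r)\ne0$. Then
the numbers $a^r_k(e_pz^\alpha\tau^j,\vp)$, for $k\le2$, $p\in\Z$,
$|\alpha|\in\{0,2\}$ and $j\in\{0,1\}$, determine $K$.
\end{theorem}

\begin{theorem}\label{main}
Let $\gamma$ be non-degenerate at the $r$-th return for one value of $r$, for
instance $r=1$. Let $K$ be given and let $N\ge3$.
\begin{enumerate}
\item The coefficients $a^r_k(e_pz^\alpha\tau^j)$, for $k\le N$, $p\in\Z$,
$j\in\{0,1\}$ and $|\alpha|+2j\le N+2$, determine $H$ up to weight $N$.
\item There is one explicit observable $A_N$, depending only on $K$ and $N$, such
that the coefficients $a^r_k(A_Ne_p)$, $k\ge0$, $p\in\Z$, determine $H$ up to
weight $N$.
\item There is an explicit sequence of observables $O_3,O_4,\dots$, depending
only on $K$, such that the coefficients $a^r_k(O_m)$, for $k\ge0$ and $m$ in any
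infinite set, determine the full Taylor expansion of $H$ along $\gamma$.
\item Fix $\vp_0$ equal to $e^{-s^2}$ near $r$. The numbers
$a^r_k(e_pz^\alpha\tau^j,\vp_0)$, for all $k,p,\alpha,j$, also determine the full
expansion.
\end{enumerate}
\end{theorem}

The data of Theorem \ref{quad} are contained in those of (1) and of (4), so we
obtain:

\begin{corollary}
If $1$ is not an eigenvalue of $P$, the contribution of the primitive trajectory
to the trace formula with the observables $e_pz^\alpha$ and $e_pz^\alpha\tau$
determines the full Taylor expansion of $H$ along $\gamma$. No knowledge of $K$
is required.
\end{corollary}

Next we keep the observables of \cite{HP}. If $\gamma$ is non-resonant, Lemma
\ref{floquet} constructs from $Q$ complex linear forms $\zeta_j,\eta_j$ in $z$,
periodic in $t$, and exponents $\lambda_j$ with $e^{\lambda_j}=\rho_j$. Put
\[
I_j=\zeta_j\cdot\eta_j,\qquad Q_0=i\sum_j\lambda_jI_j,\qquad\tau_0=\tau+Q-Q_0 .
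\]
In Fermi coordinates one can take $\zeta_j=(x_j+i\xi_j)/\sqrt2$,
$\eta_j=\bar\zeta_j$ and $\lambda_j=-i\theta_j$, and then $\tau_0=\tau$.

\begin{theorem}\label{nonres}
Let $\gamma$ be non-resonant, let $Q$ be given and let $N\ge3$. Suppose that
$\cR\subset\Z\setminus\{0\}$ is infinite, or contains $(N+1)^n$ consecutive
integers. Then the coefficients $a_k^r$, $k\le N-1$, $r\in\cR$, of the
observables
\[
e_p\tau_0,\qquad e_p\,\zeta^\alpha\cdot\eta^\beta
\qquad(p\in\Z,\ \ |\alpha|+|\beta|\le N,\ \ \alpha_j\beta_j=0\text{ for all }j)
\]
determine $H$ up to weight $N$.
\end{theorem}

Part (3) of Theorem \ref{main} is optimal, already in the class considered in
\cite{HP}.

\begin{theorem}\label{finite}
Let $\gamma$ be elliptic and non-resonant for $H$, let $\mathcal F$ be any finite
family of observables, and let $N\ge2$. There are Hamiltonians $H_1,H_2$,
unitarily equivalent to $H$ and equal to $H$ up to weight $N$, such that:
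\begin{enumerate}
\item they have the same $a^r_k(O)$ for all $k$, all $r\neq0$ and all
$O\in\mathcal F$;
\item their principal symbols have different Taylor expansions along $\gamma$.
\end{enumerate}
\end{theorem}

For a degenerate trajectory there may be no asymptotic expansion, but traces can
still be compared. Call $\gamma$ \emph{invisible} at the $r$-th return if
$T_H(O,\vp)=O(\hbar^\infty)$ for all $O$ microlocalized in some neighborhood of
$\gamma$ and all $\vp$ supported in some neighborhood of $r$. Otherwise call it
\emph{visible}.

\begin{theorem}\label{deg}
For any periodic trajectory $\gamma$ and any $r\ne0$, the following are
equivalent.
\begin{enumerate}
\item $\gamma$ is visible at the $r$-th return.
\item Whenever a Hamiltonian $H'$ satisfies
$T_{H'}(O,\vp)=T_H(O,\vp)+O(\hbar^\infty)$ for all $O$ and $\vp$ localized in
some neighborhoods of $\gamma$ and $r$, the total symbol of $H'-H$ vanishes to
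infinite order on $\gamma$.
\end{enumerate}
\end{theorem}

Trajectories in a clean family are visible, since the leading coefficient is
then the integral of the symbol of $O$ against a nowhere vanishing density
\cite[\S\S3--4]{CRR}. We do not know whether invisible trajectories exist.

\begin{remark}
The economy in parts (2) and (3) of Theorem \ref{main} has a cost. The
observables are polynomials in $\hbar$ of high weight, and (2) uses coefficients
with $k$ of size $N^{2n+1}$. In Theorems \ref{quad}, \ref{main}(1) and
\ref{nonres}, each observable may be altered by arbitrary terms of higher weight,
as in \cite{HP}.
\end{remark}

\begin{remark}\label{data}
Our conventions differ from those of the arXiv version of \cite{HP} on two
points. We regard $a^r_k(O)$ as a distribution, as in \cite{CRR,ISZ}, instead of
fixing $\vp=1$ near $r$. We also keep the observable $e_p\tau$ with $p=0$.
Appendix \ref{appB} shows that without either change the observables of
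\cite{HP} do not determine $H$, even with all the iterates.
\end{remark}

We now turn to the bottom of a well. Let $H$ be a Schr\"odinger operator on
$\R^n$ with symbol $K+R(x)$. Here $K=\sum\theta_jI_j$, $I_j=|\zeta_j|^2$,
$\zeta_j=(x_j+i\xi_j)/\sqrt2$, $R=O(|x|^3)$, and the $\theta_j>0$ are rationally
independent. Assume that the potential $V$ is positive away from $0$ and that
$\liminf_{|x|\to\infty}V>0$. For each $\mu\in\N^n$ there is a simple eigenvalue
$E_\mu=\hbar\sum\theta_j(\mu_j+\frac12)+o(\hbar)$, with normalized eigenvector
$\psi_\mu$.

The spectrum does not distinguish $V(x)$ from $V(-x)$. Up to this ambiguity, it
determines the Taylor series of $V$ when $V$ is even in each variable \cite{GU},
generically when $n=1$ \cite{CG}, and generically when $n=2$ and $V$ has a
reflection symmetry (Wei \cite{Wei}; see also Wang \cite{Wang}). For arbitrary
$V$, \cite[Theorem 1.14]{HP} uses the spectrum and $2^n-1$ observables.

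\begin{theorem}\label{well}
There is one explicit self-adjoint observable $O$, depending only on $\theta$,
such that the asymptotic expansions of $E_\mu$ and
$\langle\psi_\mu,O\psi_\mu\rangle$, $\mu\in\N^n$, determine the Taylor series of
$V$ at $0$.
\end{theorem}

The proof of Theorem \ref{main} uses no normal form, which is why resonances do
no harm. It rests on \textbf{Proposition \ref{lead}}, which identifies the
leading term of the trace with a twisted trace on the Weyl algebra, and on
\textbf{Proposition \ref{var}}, which computes the first difference between the
traces of two Hamiltonians. The uniqueness and non-degeneracy of twisted traces
on the Weyl algebra are known; see Etingof and Stryker \cite{ES}. The weights
come from \cite{GP,HP}. Identities such as \eqref{ward} below are also used to
learn Hamiltonians of spin systems \cite{BAL}.

Section \ref{s2} proves Theorems \ref{main}, \ref{nonres} and \ref{well}.
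Sections \ref{s3}, \ref{s4} and \ref{s5} prove Theorems \ref{quad}, \ref{finite}
and \ref{deg} respectively. Two algebraic lemmas are deferred to Appendix
\ref{appA}.

\section{Recovering the Hamiltonian from a given quadratic part}\label{s2}

We begin with notation. The Moyal product adds weights, so we may set $\hbar=1$
in a homogeneous series of known weight. Let $\cW$ be the algebra of polynomials
in $z$ with coefficients in $C^\infty(\R/\Z)$, with the Moyal product at
$\hbar=1$. A homogeneous series of weight $w$ is uniquely of the form
$\sum b_jK^j$, where $b_j\in\cW$ has degree at most $w-2j$ and the parity of $w$.
The same holds with the powers of $K$ on the left.

The derivation $\nabla=\frac i\hbar[K,\cdot]$ preserves weights. In each weight
it is $\partial_t$ plus a finite matrix depending on $t$, so $e^{s\nabla}$ is
well defined. On $\cW$ it equals $\partial_t+\{Q,\cdot\}$. Hence
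\[
g=e^{-r\nabla}
\]
is an automorphism of $\cW$ which fixes the functions of $t$. For each $t$, it
acts on linear forms in $z$ with the same eigenvalues as $P^r$.

Put $\sigma_s(A)=U(-s)AU(s)$ and $D_s=-i\partial_s$. By Egorov's theorem,
$\sigma_s(A)$ is pseudodifferential, and it solves
$\partial_s\sigma_s(A)=\frac i\hbar[H,\sigma_s(A)]$. Thus if $A$ has lowest
weight part $B$, then $\sigma_s(A)$ has lowest weight part $e^{s\nabla}B$.

\subsection{The leading term of the trace formula}

Let $\gamma$ be non-degenerate at the $r$-th return. We use the trace formula in
the following form. Let $A(s)$ be a smooth family of operators with symbols
$\sum\hbar^jA_j(s)$, microlocalized close enough to $\{r\}\times\gamma$. Then
\begin{equation}\label{TF}
\int\Tr(A(s)U(s))\,ds\sim e^{irS/\hbar}L(A),\qquad
L(A)=\sum_{j,l\ge0}\hbar^{j+l}\int_\gamma(\Gamma_lA_j)|_{s=r}\,dt .
\end{equation}
Here $\Gamma_l$ is a differential operator of order at most $2l$ in
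$(s,t,\tau,z)$, and $\Gamma_0$ is a constant $c_r\ne0$. Its modulus is
$|\det(1-P^r)|^{-1/2}$, and its phase is given by the Maslov index and the
integral of the subprincipal symbol. The expansion is uniform in smooth
parameters.

This is what the proofs of the trace formula \cite{PU,CRR} give. The left side is
an oscillatory integral with non-degenerate critical manifold
$\{r\}\times\gamma$, whose amplitude may depend on $s$. The bound on the order of
$\Gamma_l$ is that of the stationary phase expansion \cite[Theorem 7.7.5]{Ho}.

Two consequences will be used. First, $a^r_k(O)$ is a distribution of order at
most $2k$. Second, $L(A)$ depends only on the Taylor series of $A$, and
\begin{equation}\label{van}
L(A)=O(\hbar^{m/2})\quad\text{if $A$ vanishes to order $m$ in }
(s-r,\tau,z,\hbar^{1/2}).
\end{equation}
The equation $(H-E)U=i\hbar\partial_sU$ and the cyclicity of the trace give
\begin{equation}\label{ward}
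L(A(H-E))=L((H-E)A)=\hbar L(D_sA),\qquad L(AB)=L(B\sigma_{-s}(A)).
\end{equation}

\begin{proposition}\label{lead}
There is a continuous linear form $\ell=\ell_r$ on $\cW$, vanishing on odd
polynomials, such that
\begin{equation}\label{tw}
\ell(f)=\int_0^1f\,dt\ \text{ for }f=f(t),\qquad\ell(\nabla b)=0,\qquad
\ell(ab)=\ell(b\,g(a)),
\end{equation}
and with the following property. If $A(s)$ has weight at least $w$, and its part
of weight $w$ is $\sum K^mb_{mj}(s)K^j$ with $b_{mj}(s)\in\cW$, then
\begin{equation}\label{leadf}
L(A)=c_r\hbar^{w/2}\sum_{m,j}D_s^{m+j}\ell(b_{mj}(s))\big|_{s=r}
+O(\hbar^{(w+1)/2}).
\end{equation}
\end{proposition}

\begin{proof}
Let $b$ be homogeneous of weight $w$ and independent of $\tau$ and $s$. By
\eqref{van}, $L(b)=O(\hbar^{w/2})$. Define $c_r\ell(b)$ as the coefficient of
$\hbar^{w/2}$ in $L(b)$. It is zero for odd $w$ and does not change when $b$ is
multiplied by $\hbar$. This defines $\ell$ on $\cW$, and \eqref{TF} gives its
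continuity and its values on functions of $t$.

If $b$ also depends on $s$, then $b(s)-b(r)$ vanishes to one more order. By
\eqref{ward},
\[
L\big((H-E)^mb(s)(H-E)^j\big)=\hbar^{m+j}L(D_s^{m+j}b),
\]
so \eqref{leadf} holds for such products. In general, subtract
$\sum(H-E)^mb_{mj}(H-E)^j$ from $A$, which raises the weight, and repeat. The
products subtracted after the first step contribute $O(\hbar^{(w+1)/2})$. So does
the remainder once its weight reaches $2w+2$, by \eqref{van}. This proves
\eqref{leadf}.

The last two identities in \eqref{tw} are the leading terms of $L([H,b])=0$ and
$L(ab)=L(b\sigma_{-s}(a))$.
\end{proof}

By Lemma \ref{twisted}, $\ell$ depends only on $Q$ and $r$.

\subsection{Comparing two Hamiltonians}\label{comp}

Let $H$ and $H'$ have the same quadratic part and different Taylor series. Write
the lowest weight part of $H'-H$ as
\[
D=\sum_{j\le\nu/2}d_jK^j\neq0,\qquad d_j\in\cW,
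\]
where $\nu\ge3$ is its weight. For a homogeneous series $B=\sum K^mb_m$, with
$b_m\in\cW$, define a distribution supported at $r$ by
\begin{equation}\label{Delta}
\Delta(B)(\vp)=\sum_{m,j}D_s^{m+j}\Big[\vp(s)\int_0^s
\ell\big((e^{v\nabla}b_m)\,d_j\big)\,dv\Big]_{s=r}.
\end{equation}
It is linear and continuous in $B$, and $\Delta(\hbar B)=\Delta(B)$. Let
$\delta_k(O)$ be the coefficient $a^r_k(O)$ of $H'$ minus that of $H$.

\begin{proposition}\label{var}
If $O$ has lowest weight part $B$, of weight $w$, then
\[
\sum_k\delta_k(O)\hbar^k=-ic_r\hbar^{(w+\nu)/2-1}\Delta(B)
+O(\hbar^{(w+\nu-1)/2}).
\]
Moreover $\Delta(B)=0$ when $w+\nu$ is odd.
\end{proposition}

\begin{proof}
The coefficients are microlocal, so we may assume that $H'-H$ is microlocalized
near $\gamma$. The Hamiltonians $H_u=H+u(H'-H)$, $0\le u\le1$, share $\gamma$,
$S$, $K$, $c_r$ and $\ell$. Duhamel's formula and cyclicity give
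\[
\partial_u\Tr(OU_u(s))=-\frac i\hbar
\Tr\Big(\int_0^s\sigma_{u,v}(O)\,dv\;(H'-H)\,U_u(s)\Big).
\]
The family $\vp(s)\int_0^s\sigma_{u,v}(O)\,dv\,(H'-H)$ has weight at least
$w+\nu$. Its part of that weight is $\vp(s)\int_0^se^{v\nabla}B\,dv\,D$, for
every $u$. Apply \eqref{leadf}, using $\nabla K=0$, and integrate in $u$. The
last assertion holds because $\ell$ vanishes on odd polynomials.
\end{proof}

Call a finite family $b_1,\dots,b_q\in\cW$ of homogeneous polynomials
\emph{triangular} if there are constants $\lambda(l)$ such that
\[
\nabla b_l-\lambda(l)b_l\in\operatorname{span}_{\mathbb C}(b_1,\dots,b_{l-1}).
\]
Lemma \ref{floquet} provides many such families. Put
\[
u_b(y)=\sum_j\ell(bd_j)y^j,\qquad\omega_\lambda(s)=\int_0^se^{\lambda v}\,dv .
\]

\begin{lemma}\label{order}\leavevmode
\begin{enumerate}
\item For $b\in\cW$, the distribution $\Delta(K^mb)$ has order at most $m+\nu/2$.
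\item If $(b_l)$ is triangular and $u_{b_1}=\dots=u_{b_{l-1}}=0$, then
\[
\Delta(K^mb_l)(\vp)=D_s^m\,u_{b_l}(D_s)\big(\omega_{\lambda(l)}\vp\big)(r).
\]
\item If $F$ is a polynomial of degree $m\ge1$, the distribution
$\vp\mapsto F(D_s)(\omega_\lambda\vp)(r)$ is nonzero and has order at least
$m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read from \eqref{Delta}. So is (2), because
$e^{v\nabla}b_l-e^{v\lambda(l)}b_l$ lies in the span of $b_1,\dots,b_{l-1}$. In
(3), the coefficient of $\vp^{(m)}(r)$ is a nonzero multiple of
$\omega_\lambda(r)$. If it vanishes, the coefficient of $\vp^{(m-1)}(r)$ is a
nonzero multiple of $\omega_\lambda'(r)=e^{\lambda r}$.
\end{proof}

\subsection{Recovering the Hamiltonian from one return}

Lemma \ref{order} lets one observable do the work of many, because widely spaced
powers of $K$ produce distributions of different orders. Let $b_1,\dots,b_q$ be a
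triangular family of polynomials of degree at most $N$, with the odd ones listed
first. Put $G=N+2$, $M=(4q+1)G$ and
\[
m_l=\begin{cases}(4q+1-l)G&\text{if $b_l$ is odd,}\\
(q+1-l)G&\text{if $b_l$ is even,}\end{cases}
\qquad k_l=M-m_l-\lfloor\tfrac12\deg b_l\rfloor\ge0 .
\]
Define
\begin{equation}\label{pack}
A=\sum_{l=1}^q\hbar^{k_l}K^{m_l}b_l .
\end{equation}
Its even terms have weight $2M$ and its odd terms have weight $2M+1$.

\begin{lemma}\label{packing}
If $\nu\le N$ and $\delta_k(A)=0$ for all $k\le M+N$, then $u_{b_l}=0$ for all
$l$.
\end{lemma}

\begin{proof}
Suppose not, and let $l$ be the first index with $u_{b_l}\ne0$. Then $b_l$ has
the parity of $\nu$. Consider $\delta_k(A)$ for $k=M+\lfloor(\nu-1)/2\rfloor$.

By Proposition \ref{var}, each term of \eqref{pack} with the parity of $\nu$, say
of index $l'$, contributes $-ic_r\Delta(K^{m_{l'}}b_{l'})$. By Lemma \ref{order},
this is zero for $l'<l$, and nonzero of order at least $m_l-1$ for $l'=l$. For
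$l'>l$ its order is at most $m_l-G+N/2<m_l-1$.

It remains to treat the terms of the other parity. If $\nu$ is even, they have
weight $2M+1$ and contribute nothing, by Proposition \ref{var}. If $\nu$ is odd,
an even term contributes $\delta_{k-k_{l'}}(K^{m_{l'}}b_{l'})$. The order of this
distribution is at most
\[
2(k-k_{l'})=2m_{l'}+\deg b_{l'}+\nu-1\le2qG+2N-1<(3q+1)G-1\le m_l-1 .
\]
In both cases nothing cancels the term of index $l$. So $\delta_k(A)\ne0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H,H'$ be as in \S\ref{comp} and have the same data, with $\nu\le N$ in cases
(1) and (2). Let $\zeta_1,\dots,\zeta_{2n}$ be as in Lemma \ref{floquet}(1). We
show in each case that
\begin{equation}\label{goal}
u_b=0\quad\text{for all }b=e_p\zeta^\alpha,\ \ p\in\Z,\ \ |\alpha|\le\nu .
\end{equation}
By continuity, $\ell(bd_j)=0$ then holds for all $j$ and all $b\in\cW$ of degree
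at most $\nu$. Lemma \ref{twisted}(3) gives $D=0$, a contradiction.

(1) An observable $B$ of the family has weight $w\le N+2$, so
$(w+\nu)/2-1\le N$. Hence $\Delta(B)=0$ by Proposition \ref{var}. For $b$ as in
\eqref{goal}, $Kb$ is a combination, with coefficients smooth in $t$, of terms
$z^\beta\tau$ with $|\beta|\le N$ and $\hbar^lz^\beta$ with $|\beta|\le N+2$.
Expanding the coefficients in Fourier series gives $\Delta(Kb)=0$. Parts (2) and
(3) of Lemma \ref{order} now give \eqref{goal}, by induction along the triangular
family $(e_p\zeta^\alpha)_{|\alpha|\le\nu}$.

(2) Let $A_N$ be the observable \eqref{pack} built from
$(\zeta^\alpha)_{|\alpha|\le N}$. Then $A_Ne_p$ is the one built from
$(e_p\zeta^\alpha)_{|\alpha|\le N}$, and Lemma \ref{packing} gives \eqref{goal}.

(3) Let $O_m$ be the observable \eqref{pack} built from
$(e_p\zeta^\alpha)_{|p|\le m,\,|\alpha|\le m}$, with $N=m$. Given $p$, choose
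$m\ge\max(|p|,\nu)$ in the infinite set and apply Lemma \ref{packing}.

(4) Here $\Delta(B)(\vp_0)=0$ for every homogeneous $B$. Suppose that a
triangular family has a first element $b$ with $u_b\ne0$. By Lemma
\ref{order}(2), applied for all $m$, the entire function
$u_b(D_s)(\omega_\lambda(s)e^{-s^2})$ vanishes to infinite order at $r$, hence
identically. Then $\omega_\lambda(s)e^{-s^2}$ is of exponential type. This is
false, since it is an entire function of order $2$.
\end{proof}

\subsection{The non-resonant case}

\begin{proof}[Proof of Theorem \ref{nonres}]
The observable $1$ gives $c_r$, and $\ell$ is known from $Q$. Since
$\tau_0=K-Q_0-\hbar h$, Proposition \ref{lead} gives
\[
a^r_1(e_p\tau_0,\vp)=c_r\big(D_s\vp(r)\,\ell(e_p)
-\vp(r)\,\ell(e_pQ_0)-\vp(r)\,\ell(e_ph)\big).
\]
This determines the Fourier coefficients of $h$, hence $K$. Now let $H,H'$ be as
in \S\ref{comp}, with $\nu\le N$ and the same data. By Proposition \ref{var},
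$\Delta$ vanishes on all the observables of the theorem, for every $r\in\cR$.

For $b=e_p\zeta^\alpha\cdot\eta^\beta$ and $d\in\cW$, let $d^b$ be the part of
$d$ made of the monomials $e_{-p}\zeta^{\alpha'}\cdot\eta^{\beta'}$ with
$\alpha'-\beta'=\beta-\alpha$. By non-resonance, the product of $b$ with any
other monomial is an eigenvector of $\nabla$ with nonzero eigenvalue. So
$\ell_r(bd)=\ell_r(bd^b)$ by \eqref{tw}. We need the following lemma, which is
proved below.

\begin{lemma}\label{vander}
If $b$ and $d$ have degree at most $N$ and $\ell_r(bd)=0$ for all $r\in\cR$, then
$d^b=0$.
\end{lemma}

First let $b$ belong to the family, with $\alpha\ne\beta$. Then
$\nabla b=\lambda b$ with $e^{\lambda r}=\rho^{r(\alpha-\beta)}\ne1$, so
$\omega_\lambda(r)\ne0$. Lemma \ref{order}(2) gives $u_b=0$ for all $r\in\cR$.
Hence $d_j^b=0$ for all $j$.

Next, $(K-Q_0)e_p$ differs from $e_p\tau_0$ by $\hbar$ times a function of $t$,
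so $\Delta((K-Q_0)e_p)=0$. Both $e_p$ and $Q_0e_p$ are eigenvectors of $\nabla$
with eigenvalue $2\pi ip$. Therefore
\[
F(D_s)(\omega_{2\pi ip}\vp)(r)=0\ \text{ for all }\vp,\qquad
\text{where }F(y)=y\,u_{e_p}(y)-u_{Q_0e_p}(y).
\]
Suppose that some $d_j^{e_p}$ is nonzero, and let $J$ be the largest such $j$.
Then $u_{e_p}$ and $u_{Q_0e_p}$ have degree at most $J$. By Lemma \ref{vander},
$u_{e_p}$ has degree exactly $J$ for some $r\in\cR$. For this $r$ we have
$\deg F=J+1\ge1$, which contradicts Lemma \ref{order}(3).

As $b$ runs over the family, $(p,\alpha-\beta)$ takes every value with
$\sum_j|\alpha_j-\beta_j|\le N$. So all the $d_j$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vander}]
Since $\nabla(bd^b)=0$, we have $bd^b=\sum_{|k|\le N}f_kI^k$, with constants
$f_k$ and pointwise powers. Since $g\zeta_j=\rho_j^{-r}\zeta_j$, the recursion
\eqref{wick} gives
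\[
\ell_r(I^k)=k!\prod_j\Big(-\frac12\,\frac{\rho_j^r+1}{\rho_j^r-1}\Big)^{k_j}.
\]
Suppose that the $f_k$ are not all zero. Clearing denominators, we find constants
$f'_k$, not all zero, such that
\[
\sum_{k\in\{0,\dots,N\}^n}f'_k\,(\rho^k)^r=0\qquad(r\in\cR).
\]
The $(N+1)^n$ numbers $\rho^k$ are distinct and nonzero. By the Vandermonde
determinant, the sum cannot vanish at $(N+1)^n$ consecutive integers. Moreover no
quotient of two of them is a root of unity. The Skolem--Mahler--Lech theorem
\cite{Le} states that such a sum has finitely many integer zeros. Thus $bd^b=0$,
and comparing terms of top degree gives $d^b=0$.
\end{proof}

\subsection{The bottom of a well}

Write $\Ad_WB=e^{iW/\hbar}Be^{-iW/\hbar}$. In this subsection $\langle B\rangle$
is the average of $B$ over the angles $\phi_j$, where
$\zeta_j=\sqrt{I_j}e^{-i\phi_j}$, and products of symbols are pointwise.

We use the Birkhoff normal form \cite{Sj,CVN}. There is a unique real series $W$
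of weight at least $3$, with $\langle W\rangle=0$, such that $\Ad_WH$ is a series
in $(I,\hbar)$. The expansions of $E_\mu$ and $\langle\psi_\mu,O\psi_\mu\rangle$
are the eigenvalues of $\Ad_WH$ and $\langle\Ad_WO\rangle$ on the $\mu$-th
Hermite function. Their coefficients are polynomials in $\mu$, so they determine
these two series.

\begin{proof}[Proof of Theorem \ref{well}]
We merge the observables $\zeta^\epsilon$ of \cite{HP} into one. List the nonzero
elements of $\{0,1\}^n$ as $\epsilon^0,\dots,\epsilon^{2^n-2}$, those of odd
length first. Put $M=2^n+n$, $m_l=M-l-\lfloor|\epsilon^l|/2\rfloor$ and
\[
O=\sum_l\hbar^lB_l,\qquad B_l=K^{m_l}\operatorname{Re}\zeta^{\epsilon^l},
\]
cut off near the origin. The weight $w_l$ of $\hbar^lB_l$ is $2M+1$ if
$|\epsilon^l|$ is odd, and $2M$ otherwise.

Suppose that $R$ and $R'$ give the same data, and that $R'-R$ has lowest part
$D(x)\ne0$, of degree $\nu$. Then $W'-W=Z+(\text{weight}>\nu)$, where
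$\{K,Z\}=D-\langle D\rangle$ and $\langle Z\rangle=0$. The normal forms differ by
$\langle D\rangle$ in weight $\nu$, so $\langle D\rangle=0$.

Let $D_\epsilon$ collect the monomials $x^\alpha$ of $D$ with
$\alpha\equiv\epsilon\bmod2$. The average
$\langle\zeta^\epsilon x^\alpha\rangle$ is a positive multiple of
$I^{(\alpha+\epsilon)/2}$ if $\alpha\equiv\epsilon$, and zero otherwise. So
$\langle\zeta^\epsilon D\rangle=0$ if and only if $D_\epsilon=0$. In particular
$D_0=0$. Let $l$ be the first index such that $D_\epsilon\ne0$ for
$\epsilon=\epsilon^l$. From
$\{Z,B\}=\partial_IZ\cdot\partial_\phi B-\partial_\phi Z\cdot\partial_IB$ we get
\[
\langle\{Z,B_l\}\rangle=-\frac1{\theta\cdot\epsilon}\,
\epsilon\cdot\partial_I\big(K^{m_l}\langle\zeta^\epsilon D\rangle\big).
\]
The polynomial in parentheses is nonzero, and it vanishes on $\{I_j=0\}$ whenever
$\epsilon_j=1$. It is therefore not constant in the direction $\epsilon$. So
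$\langle\{Z,B_l\}\rangle\ne0$.

Consider the part of weight $w_l+\nu-2$ of $\langle\Ad_{W'}O-\Ad_WO\rangle$. An
index $l'<l$ with $w_{l'}>w_l$ does not contribute. An index $l'<l$ with
$w_{l'}=w_l$ contributes $\hbar^{l'}\langle\frac i\hbar[Z,B_{l'}]\rangle$. This
is zero, because $Z$ has no angular harmonic $\pm\epsilon^{l'}$. The indices
$l'>l$ contribute multiples of $\hbar^{l+1}$. So the coefficient of $\hbar^l$ is
$\langle\{Z,B_l\}\rangle\ne0$, a contradiction.
\end{proof}

\section{Explicit recovery of the quadratic part}\label{s3}

\begin{proof}[Proof of Theorem \ref{quad}]
We have $a_0^r(1,\vp)=c_r\vp(r)$, which gives $c_r$. For $b=e_pz^\alpha$ with
$|\alpha|=2$, Proposition \ref{lead} gives $a^r_1(b,\vp)=c_r\vp(r)\ell(b)$. So
$\ell$ is known on quadratic forms. By Lemma \ref{twisted}, this determines $g$,
and then $\ell$ on all of $\cW$.

Now let $b=e_pz^\alpha$ with $|\alpha|\in\{0,2\}$. Since
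$b\tau=bK-b(Q+\hbar h)$, we have
\[
a^r_{1+|\alpha|/2}(b\tau,\vp)
=c_r\big(D_s\vp(r)\,\ell(b)-\vp(r)\,\ell(b(Q+h))\big).
\]
So $\ell(b(Q+h))$ is known for all even $b$ of degree at most $2$, and it is zero
for odd $b$. By Lemma \ref{twisted}(3) these numbers determine $Q+h$. Its
homogeneous parts are $Q$ and $h$.
\end{proof}

\section{Finite families of observables}\label{s4}

\begin{proof}[Proof of Theorem \ref{finite}]
By the quantum Birkhoff normal form \cite{GP,HP}, we may choose the coordinates
and their quantization so that $H$ is a series in $(I,\tau,\hbar)$, with
$I_j=(x_j^2+\xi_j^2)/2$, $Q=\sum\theta_jI_j$ and $h$ constant. Let
$\langle B\rangle$ now be the average over $t$ and the angles. In each weight
there are finitely many angular harmonics. So non-resonance makes $\nabla$
invertible on the series of mean zero. By induction on the weight,
$B-\langle B\rangle=\frac i\hbar[H,C]$ for some $C$. By \eqref{ward}, $B$ and
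$\langle B\rangle$ therefore have the same coefficients $a^r_k$.

Fix an integer $a>N$. We will choose real series $W_0$ and $W$ of weight at least
$2a$, realize them by self-adjoint observables, and put
\[
H_W=\Ad_{-W_0}\Ad_{-W}H .
\]
This Hamiltonian equals $H$ up to weight $N$, and
$T_{H_W}(O,\vp)=T_H(\Ad_W\Ad_{W_0}O,\vp)$. We look for two choices of $W$ that
give the same averages $\langle\Ad_W\Ad_{W_0}O\rangle$, $O\in\mathcal F$.

\smallskip
\emph{Step 1: making the principal symbols independent.}
Let $\mathcal V$ be the space of real series $B$ such that, for some $l$,
$\hbar^lB$ lies in the $\R[[\hbar]]$-span of $1$ and of the real and imaginary
parts of the elements of $\mathcal F$. Elements of $\mathcal V$ with linearly
independent principal parts are independent over $\R[[\hbar]]$. So the principal
parts form a finite-dimensional space. Choose $B_0=1,B_1,\dots,B_k\in\mathcal V$
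whose principal parts $B_l^0$ form a basis of it. Enlarging $\mathcal F$, we may
assume $k\ge1$. By repeated subtraction and division by $\hbar$, every element of
$\mathcal V$ is an $\R[[\hbar]]$-combination of the $B_l$. So it suffices to
treat $B_1,\dots,B_k$.

\smallskip
\emph{Step 2: the choice of $W_0$.}
Write $y=(\tau,z)$. By independence, there are points $t_0,\dots,t_k$ and
multi-indices $\alpha^0,\dots,\alpha^k$ with
$\det(\partial_y^{\alpha^j}B_l^0(t_j,0))\ne0$. By continuity we may take the
$t_j$ distinct. Thus $\det(B^0_l(t_j,y_j))$ is a nonzero series in independent
variables $y_0,\dots,y_k$.

Substitute $y_j=(\varepsilon,0)+u_j$, and then $u_j=\varepsilon^av_j$. The second
substitution sends distinct monomials to distinct monomials. We obtain a nonzero
series in $\varepsilon$ whose coefficients are polynomials in $v$. Fix real
vectors $v_j$ at which its lowest nonzero coefficient does not vanish.

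Let $F_j$ be the linear form in $(t-t_j,z)$ whose Hamiltonian vector field is the
constant field $v_j\cdot\partial_y$. Put
\[
W_0=\sum_j\chi_j(t)\cdot\tau^a\cdot F_j,
\]
where $\chi_j=1$ near $t_j$ and the $\chi_j$ have small disjoint supports. The
form $F_j$ vanishes on the line through $(t_j,\varepsilon,0)$ with direction
$v_j$. On this line the field of $W_0$ is therefore $\tau^av_j\cdot\partial_y$.
Its time-one flow sends $(t_j,\varepsilon,0)$ to the point
\[
t=t_j,\qquad y=(\varepsilon,0)+\varepsilon^a(1+O(\varepsilon))v_j .
\]
The factors $1+O(\varepsilon)$ do not change the lowest coefficient above. Let
$b_l(t,\tau)$ be the restriction of $\Ad_{W_0}B_l$ to $z=\hbar=0$. We have shown
that $\det(b_l(t_j,\tau))_{0\le l,j\le k}\ne0$ in $\R[[\tau]]$.

Since $b_0=1$, this determinant equals
$\det(b_l(t_j,\tau)-b_l(t_0,\tau))_{1\le l,j\le k}$. Choose real periodic smooth
functions $f_1,\dots,f_k$ such that $f_j'$ approximates the difference of the
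Dirac masses at $t_j$ and $t_0$. Choose $f_{k+1}$ so that $f_1',\dots,f_{k+1}'$
are linearly independent. If the approximation is good enough, the matrix
\[
\mathsf M=\Big(\int_0^1b_l(t,\tau)f_j'(t)\,dt\Big)_{1\le l\le k,\ 1\le j\le k+1}
\]
has a nonzero $k\times k$ minor.

\smallskip
\emph{Step 3: Lyapunov--Schmidt reduction.}
The series invariant under the angles form the Moyal algebra in
$(t,\tau,\hbar)$, with $I_1,\dots,I_n$ adjoined as central variables. In this
algebra take
\[
W=\sum_{j=1}^{k+1}f_j(t)\cdot\tau^a\cdot w_j,\qquad
w\in\mathcal E[[I,\hbar]],\quad\mathcal E=\R[[\tau]]^{k+1},
\]
with $w=0$ at $I=\hbar=0$. Let $\bar B_l$ be the average of $\Ad_{W_0}B_l$ over
the angles. Since $\Ad_W$ commutes with this averaging, the quantity to control
is
\[
\Phi(w)=\Big(\int_0^1(\Ad_W\bar B_l-\bar B_l)\,dt\Big)_{1\le l\le k}.
\]
Expand $\Ad_W$ in iterated commutators, and use
$\int\{W,b_l\}\,dt=-\partial_\tau\int b_l\,\partial_tW\,dt$. This gives
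\[
\Phi(w)=\cL w+\mathcal N(w),\qquad\cL w=-\partial_\tau(\tau^a\mathsf Mw).
\]
Here $\mathcal N$ is a sum of $\R[[I,\hbar]]$-multilinear terms. Each of them has
degree at least two in $w$, or contains a factor $I_j$ or $\hbar$.

By Step 2, $\cL:\mathcal E\to\R[[\tau]]^k$ has a cokernel of finite dimension
$d$. Its kernel has infinite dimension, since it contains the nonzero
$\R[[\tau]]$-module $\ker\mathsf M$. Choose a projection $\Pi$ of rank $d$, and a
linear map $\mathcal S$ with values in a complement of $\ker\cL$, such that
$\cL\mathcal S=1-\Pi$. Choose independent elements $g_0,\dots,g_d$ of $\ker\cL$,
and new variables $c=(c_0,\dots,c_d)$. The equation
\begin{equation}\label{LS}
w(c)=\sum_jc_jg_j-\mathcal S\mathcal N(w(c))
\end{equation}
has a unique solution in $\mathcal E[[I,\hbar,c]]$ without constant term. Indeed,
the right side is a contraction for the $(I,\hbar,c)$-adic metric. This solution
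satisfies
\[
\Phi(w(c))=\Pi\mathcal N(w(c))=:\kappa(c)\in\R[[I,\hbar,c]]^d .
\]

\smallskip
\emph{Step 4: two points in one fiber.}
The map $\kappa$ has $d$ components and there are $d+1$ variables $c_j$. So there
is a nonzero $Y\in\R[[I,\hbar,c]]^{d+1}$ with $\sum Y_j\partial_{c_j}\kappa=0$.
Dividing by a power of $\hbar$, we may assume $Y\not\equiv0\bmod\hbar$. The
substitution $c=I_1u$ sends distinct monomials to distinct monomials. So we can
fix $u\in\R^{d+1}$ such that $c^{(1)}=I_1u$ satisfies
$Y(c^{(1)})\not\equiv0\bmod\hbar$.

The derivation $Z=I_1^2\sum Y_j\partial_{c_j}$ raises the order in
$(I,\hbar,c)$. So $e^Z$ is a continuous automorphism, and
$\kappa(e^Zc)=e^Z\kappa=\kappa$. Writing $Z^m c=Z(Z^{m-1}c)$, we find
\[
e^Zc-c=I_1^2(1+I_1\Xi)Y
\]
for some matrix of series $\Xi$. Let $c^{(2)}$ be the value of $e^Zc$ at
$c=c^{(1)}$. Then $\kappa(c^{(2)})=\kappa(c^{(1)})$ and
$c^{(2)}\not\equiv c^{(1)}\bmod\hbar$.

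Let $W^{(1)},W^{(2)}$ correspond to $w(c^{(1)}),w(c^{(2)})$, and put
$H_j=H_{W^{(j)}}$. The two values of $\Phi$ agree, which proves (1). Projecting
\eqref{LS} onto $\ker\cL$ shows that $w(c^{(1)})\not\equiv w(c^{(2)})\bmod\hbar$.
Let $W_*$ be the lowest weight part of $W^{(2)}-W^{(1)}$ at $\hbar=0$. In that
weight, the principal symbols of $H_2$ and $H_1$ differ by
$\{\tau+Q,W_*\}=\partial_tW_*$. This is nonzero because the $f_j'$ are
independent, which proves (2).
\end{proof}

\section{Degenerate trajectories}\label{s5}

The argument is a microlocal version of the proof that the Weyl algebra is
simple.

\begin{proof}[Proof of Theorem \ref{deg}]
Suppose first that $\gamma$ is invisible. Let $W$ be a self-adjoint observable
with symbol $\tau^2\cdot\cos2\pi t$ near $\gamma$. Then $\gamma$ is also
invisible for $H'=\Ad_{-W}H$. But $H'-H$ has lowest weight part $\nabla W$, which
contains the term $-2\pi\tau^2\cdot\sin2\pi t$. So (2) fails.

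For the converse, let $\cI$ be the set of pseudodifferential operators $D$ such
that
\begin{equation}\label{negl}
F(\hbar):=\int\Tr(A(s)DU(s))\,ds=O(\hbar^\infty)
\end{equation}
for all smooth families $A$ microlocalized in some neighborhood of
$\{r\}\times\gamma$, which may depend on $D$. Let $H'$ be as in (2), and suppose
that the symbol of $H'-H$ has a nonzero Taylor coefficient at some point
$\gamma(t_0)$. We show that $1\in\cI$, so that $\gamma$ is invisible.

\smallskip
\emph{Step 1: $H'-H\in\cI$.}
We have $T_H(O(H-E),\vp)=\hbar T_H(O,D_s\vp)$, and likewise for $H'$. Modulo
$O(\hbar^\infty)$, it follows that
\begin{align*}
T_H(O(H'-H),\vp)&=T_H(O(H'-E),\vp)-\hbar T_H(O,D_s\vp)\\
&\equiv T_{H'}(O(H'-E),\vp)-\hbar T_{H'}(O,D_s\vp)=0 .
\end{align*}
Fix a quantization $\operatorname{Op}$ and an integer $m$. The bilinear forms
\[
(a,\vp)\mapsto\hbar^{-m}T_H(\operatorname{Op}(a)(H'-H),\vp)
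\]
are pointwise bounded on smooth functions with support in fixed small compact
sets. By the Banach--Steinhaus theorem they are bounded by
$C\|a\|_{C^l}\|\vp\|_{C^l}$, with $C$ and $l$ independent of $\hbar$. Expanding
in a Fourier series in $s$ gives \eqref{negl} for $A(s)=\operatorname{Op}(a(s))$.
A general family is treated by truncating its expansion in $\hbar$, since the
trace norms involved are polynomially bounded in $1/\hbar$.

\smallskip
\emph{Step 2: $\cI$ is a two-sided ideal.}
It is clearly a left ideal, and $\hbar D\in\cI$ implies $D\in\cI$. The identities
\begin{align*}
\Tr(ADBU(s))&=\Tr(\sigma_s(B)ADU(s)),\\
\Tr(A\sigma_v(D)U(s))&=\Tr(\sigma_{-v}(A)DU(s))
\end{align*}
show that it is a right ideal and is invariant under every $\sigma_v$. In the
first identity, $B$ may depend on $s$.

\smallskip
\emph{Step 3: $\cI$ is stable under $\vartheta=\hbar\,d/d\hbar$.}
The operators matter only near $\gamma$ and modulo $O(\hbar^\infty)$. So we may
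take $H$, $A$ and $D$ to be quantizations of compactly supported symbols that are
smooth in $\hbar\in[0,1]$. In local coordinates $(y,\eta)$ on $T^*X$, the
derivation $\vartheta$ acts on left symbols as
$\hbar\partial_\hbar+\eta\cdot\partial_\eta$. By Duhamel's formula and Egorov's
theorem, $\hbar^2\partial_\hbar U(s)=C(s)U(s)$ with $C(s)$ pseudodifferential. In
particular $F''$ is polynomially bounded in $1/\hbar$.

Let $D\in\cI$. Taylor's formula on $[\hbar,\hbar+\hbar^m]$, with $m$ arbitrary,
gives $F'=O(\hbar^\infty)$. On the other hand,
\[
\hbar^2F'(\hbar)=\int\Tr\Big(\big(\hbar\,\vartheta(A)D+\hbar A\,\vartheta(D)
+ADC(s)\big)U(s)\Big)\,ds .
\]
The first and third terms are $O(\hbar^\infty)$ by Step 2. Hence
$\vartheta(D)\in\cI$.

\smallskip
\emph{Step 4: conclusion.}
Consider the germs at $\gamma(t_0)$ of the left symbols of elements of $\cI$.
This space is stable under $\partial_y$ and $\partial_\eta$, by taking
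commutators. It is stable under multiplication by $\eta_j$, by composing on the
right. It is stable under division by $\hbar$ when this is possible, after a
cutoff near $\gamma(t_0)$. By Step 3 it is therefore stable under
$\partial_\hbar$.

Differentiating the symbol of $H'-H$, we obtain $B\in\cI$ elliptic at
$\gamma(t_0)$. A suitable finite sum $\sum_v\sigma_v(B^*B)$ belongs to $\cI$ and
is elliptic along all of $\gamma$. Composing it with a microlocal parametrix
gives $1\in\cI$.
\end{proof}

\appendix

\section{Lemmas on linear forms and twisted traces}\label{appA}

The first lemma is Floquet's theorem in the form that we need.

\begin{lemma}\label{floquet}\leavevmode
\begin{enumerate}
\item There are linear forms $\zeta_1,\dots,\zeta_{2n}\in\cW$, forming a basis
for each $t$, such that for each $p$ and $m$ the family
$(e_p\zeta^\alpha)_{|\alpha|=m}$, ordered by increasing $\sum j\alpha_j$, is
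triangular. Any concatenation of such families is triangular.
\item If $\gamma$ is non-resonant, there is such a basis $\zeta_j,\eta_j$,
$1\le j\le n$, with $\nabla\zeta_j=\lambda_j\zeta_j$,
$\nabla\eta_j=-\lambda_j\eta_j$, $e^{\lambda_j}=\rho_j$ and
$[\zeta_j,\eta_j]=\hbar$. All other pairs of basis elements commute.
\end{enumerate}
\end{lemma}

\begin{proof}
For a complex linear form $v$ in $z$, let $\tilde v(t)$, $t\in\R$, solve
$\nabla\tilde v=0$ with $\tilde v(0)=v$. The map $v\mapsto\tilde v(1)$ is
invertible and has the same eigenvalues as $P$. Write it as $e^{-\Lambda}$, with
$\Lambda$ a complex matrix. Then $\zeta_v(t)=\widetilde{e^{t\Lambda}v}\,(t)$ is
periodic, and $\nabla\zeta_v=\zeta_{\Lambda v}$. Take a basis in which $\Lambda$
is upper triangular. Part (1) follows, since $\nabla$ is also a derivation of the
pointwise product on $\cW$.

In case (2) the eigenvalues are simple, and we can take $\Lambda$ diagonal with
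entries $\pm\lambda_j$. The commutator of two basis elements is a periodic
function $f$ with $f'=(\pm\lambda_j\pm\lambda_k)f$. By non-resonance it vanishes,
except for the pairs $\zeta_j,\eta_j$, where it is constant. This constant is
nonzero because the symplectic form is non-degenerate, and we rescale $\eta_j$.
\end{proof}

For constant coefficients the next lemma is known; see \cite{ES}.

\begin{lemma}\label{twisted}
Let $\det(1-P^r)\ne0$ and let $\ell$ satisfy \eqref{tw}.
\begin{enumerate}
\item $g$ determines $\ell$.
\item The restriction of $\ell$ to quadratic forms determines $g$.
\item If $d\in\cW$ has degree at most $N$ and $\ell(bd)=0$ for all $b$ of degree
at most $N$, then $d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\cW$ linear in $z$, we have $vb=v\cdot b+\frac12[v,b]$ and
$bv=v\cdot b-\frac12[v,b]$. So the identity $\ell(vb)=\ell(b\,gv)$ reads
$\ell((v-gv)\cdot b)=-\frac12\ell([v+gv,b])$. Since $1-g$ is invertible on linear
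forms, we get
\begin{equation}\label{wick}
\ell(v\cdot b)=-\tfrac12\,\ell([Cv,b]),\qquad C=(1+g)(1-g)^{-1}.
\end{equation}
This recursion lowers the degree by two, which proves (1). For $b=f(t)v'$ with
$v'$ linear, it gives $\ell(f\,v\cdot v')=-\frac12\int f\,[Cv,v']\,dt$. These
numbers determine $C$, and $C+1=2(1-g)^{-1}$. This proves (2).

For (3), note that \eqref{tw} gives
\[
\ell(b[v,d])=\ell\big((bv-g^{-1}(v)b)\,d\big).
\]
So $[v,d]$ satisfies the hypothesis with $N-1$ in place of $N$. By induction on
$N$, all the $[v,d]$ vanish, and $d$ is a function of $t$. Then
$\int|d|^2dt=\ell(\bar dd)=0$, which also settles the case $N=0$.
\end{proof}

\section{Normalizing the data}\label{appB}

The following two examples justify Remark \ref{data}.

\subsection{The test function}
Let $H'=H+\chi(H)(H-E)^2$, where $\chi=1$ near $E$ and has small support. Then
$H'$ has the same quadratic part as $H$ and a different Taylor series. The trace
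for $H'$ is computed from that for $H$ by the expansion
\[
\hat\vp(y+\hbar y^2)\sim\sum_{j\ge0}\frac{\hbar^j}{j!}\,y^{2j}\hat\vp^{(j)}(y).
\]
The $j$-th term is a multiple of the Fourier transform of
$\partial_s^{2j}(s^j\vp)$. If $\vp=1$ near $r$ and $j\ge1$, this function
vanishes near $r$. For such $\vp$, the numbers $a^r_k(O,\vp)$ of $H$ and $H'$
therefore agree for all $O$, $k$ and $r$.

\subsection{The observable $\tau$}
Let $H=E+\tau+\sum\theta_jI_j$ near $\gamma$, and let
$H'=H+2\pi\hbar=e_{-1}He_1$. The coefficients of $O$ for $H'$ are those of
$e_1Oe_{-1}$ for $H$. This conjugation fixes every observable independent of
$\tau$, and changes $e_p\tau$ by $-2\pi\hbar e_p$. For $p\ne0$, the change is a
multiple of $[H,e_p]$, so it contributes nothing by \eqref{ward}. Among the
observables of Theorem \ref{nonres}, only $\tau$ distinguishes $H$ from $H'$.

\end{document}
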